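# EXACT SUMMATION TEST, STRONG LAW AND GUMBEL LIMIT FOR THE LOCAL ALIGNMENT SCORE WITH GAPS

Claude

*Autonomous unpublished manuscript*

We show that Chan's sufficient condition for logarithmic growth of the local alignment score is also necessary. For every type of gap penalty that satisfies it, logarithmic penalties included, we prove the strong law whenever the gap initialization penalty exceeds its critical value. We then prove the Karlin–Altschul (Gumbel) limit law for gapped alignments when the score matrix is nonadditive and the initialization penalty is large but fixed. The law also holds under an explicit numerical condition, which a standard DNA scoring system satisfies.

*Key words and phrases.* Sequence alignment, gap penalty, Gumbel distribution, renewal theorem, Poisson approximation.

## 1. Introduction

The local alignment score $H_{m,n}$ of two sequences is the largest total similarity obtainable by aligning a segment of one with a segment of the other, when a gap of length $k$ costs $\Delta+\gamma(k)$. To judge whether an observed score is significant, one needs its behavior for unrelated sequences. Arratia and Waterman [3] found a transition between linear and logarithmic growth. For penalties that grow linearly in $k$, the strong law in the logarithmic domain is due to Zhang [18], and the large deviation rate was studied by Grossmann and Yakir [11].

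Chan [7] considered general concave penalties. Let $\theta_*$ be the decay rate for gapless alignments. He proved that growth is logarithmic for large $\Delta$ if $\sum_k e^{-\theta\gamma(k)}$ converges for some $\theta<\theta_*$, and linear if it diverges for some $\theta>\theta_*$. This leaves the boundary undecided, for example $\gamma(k)=\theta_*^{-1}\log k$. His strong law assumes $\gamma(k)/\log k\to\infty$, which excludes every logarithmic penalty.

Statistical practice relies on a much finer statement, the formula
$$P\{H_{m,n}<c\}\approx\exp(-Cmne^{-\theta c})$$
of Karlin and Altschul [13]. For gapless alignments it was proved by Dembo, Karlin and Zeitouni [9]; see [4, 12] for extensions. With gaps it is supported by simulation [1]. The closest rigorous work is that of Siegmund and Yakir [17], where either the number of gaps is bounded or $\Delta$ grows with the threshold. We know of no earlier proof for a fixed scoring system with an unrestricted number of gaps.

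Section 2 settles the boundary of the summation test. Section 3 removes the growth assumption from the strong law and extends it to all $\Delta$ above the critical value. Section 4 states the Gumbel law, and Sections 5 and 6 prove it by means of a renewal theorem for optimal alignments. An example in the Appendix shows that the law can fail in the logarithmic domain, even for a nonadditive score matrix. We do not determine the exact set of scoring systems for which it holds, and we do not prove a strong law at the critical value itself.

## 2. The exact form of the summation test

Let $x_i,y_j$ ($i,j\in\mathbf Z$) be independent letters with a common law $\mu>0$ on a finite alphabet $\mathcal A$. Let $K$ be a symmetric score matrix with $EK(x_1,y_1)<0<K_{\max}:=\max K$, and put $K_0=\max|K|$. Let $\theta_*>0$ solve $Ee^{\theta K(x_1,y_1)}=1$.

The gap penalty is $g(0)=0$ and $g(k)=\Delta+\gamma(k)$ for $k\ge1$. Here $\gamma$ is nondecreasing and concave, $\gamma(1)=0$ and $\Delta\ge\gamma(2)$. Thus $g$ is concave, as in [7], and hence subadditive.

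An alignment is a set of matches $\mathbf z=\{(i(t),j(t)):1\le t\le u\}$, strictly increasing in both coordinates. Its score is
$$S_{\mathbf z}=\sum_{t=1}^uK(x_{i(t)},y_{j(t)})-\operatorname{pen}(\mathbf z),$$
$$\operatorname{pen}(\mathbf z)=\sum_{t=1}^{u-1}\big[g(i(t+1)-i(t)-1)+g(j(t+1)-j(t)-1)\big].$$
Let $H_{m,n}$ be the maximum of $S_{\mathbf z}$ over nonempty $\mathbf z\subset[1,m]\times[1,n]$, and let $H_n=H_{n,n}$.

For a pair $\omega$ of finite words, $\|\omega\|$ is the total number of letters and $\mu(\omega)$ is the product of their probabilities. The global score $G(\omega)$ is the best score when the gaps at both ends are also charged, the empty alignment being allowed. Write $G_{m,n}=G(x_1\cdots x_m,y_1\cdots y_n)$. For $c>0$, we have $H_{m,n}\ge c$ if and only if $G\ge c$ for some pair of segments. The function $G$ is superadditive under concatenation. By symmetry, $G_{m+n,m+n}$ therefore dominates the sum of two independent copies of $G_{m,n}$.

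We say that $g$ is in the *linear domain* if $\beta:=\sup_nEG_{n,n}/n>0$; then $\liminf H_n/n\ge\beta$ a.s. It is in the *logarithmic domain* if the lower and upper limits of $H_n/\log n$ are a.s. positive and finite. Define
$$\tilde\theta=\max\{\theta\ge0:Ee^{\theta G_{n,n}}\le1\text{ for all }n\}.$$
Then $\tilde\theta\le\theta_*$, and
$$Ee^{\tilde\theta G_{m,n}}\le1\quad\text{for all }m,n.\tag{2.1}$$

Let $A(\theta)=\sum_{k\ge0}e^{-\theta g(k)}$. Since $g$ is nondecreasing,
$$(k+1)e^{-\theta g(k)}\le A(\theta).\tag{2.2}$$
Together with the comparison test, this gives
$$\theta_\gamma:=\inf\{\theta>0:A(\theta)<\infty\}=\limsup_{k\to\infty}\frac{\log k}{\gamma(k)}\in[0,\infty].$$

**THEOREM 1.** *If $\theta_\gamma<\theta_*$, then $g$ is in the logarithmic domain for all large $\Delta$. If $\theta_\gamma\ge\theta_*$, then $g$ is in the linear domain for every $\Delta$.*

The new case is $\theta_\gamma=\theta_*$. It contains $\gamma(k)=\theta_*^{-1}\log k$. It also contains $\gamma(k)=\theta_*^{-1}[\log k+2\log(1+\log k)]$, for which $A(\theta_*)<\infty$. So the heuristic criterion $A(\theta_*)<\infty$ of Mott and Tribe [15], discussed in [7], is not sufficient.

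We use the following result of [8] (see also (2.4) of [7]). For a symmetric score matrix with negative mean and positive maximum, and a common letter law, the gapless local score divided by $\log n$ tends a.s. to $2/\theta_*$. The blocking and chaining constructions in the next proof come from [7].

**LEMMA 1.** (a) *Almost surely, $2/\tilde\theta\le\liminf H_n/\log n\le\limsup H_n/\log n\le4/\tilde\theta$.*

(b) *If $\beta\le0$, then $\tilde\theta\ge\theta_\gamma$.*

PROOF. (a) By (2.1), $P\{H_n\ge c\}\le n^4e^{-\tilde\theta c}$. The Borel–Cantelli lemma along $n=2^j$ gives the upper bound.

For $\theta>\tilde\theta$, choose $r$ with $Ee^{\theta G_{r,r}}>1$. On the alphabet $\mathcal A^r$, consider the symmetric matrix
$$\tilde K=G-\theta^{-1}\log Ee^{\theta G_{r,r}}\le G.\tag{2.3}$$
If $\tilde K$ is constant, then $G_{r,r}$ is a positive constant and growth is linear. Otherwise $Ee^{\theta\tilde K}=1$ shows that $\tilde K$ has negative mean and positive maximum. The gapless result then gives $\liminf H_n/\log n\ge2/\theta$.

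(b) Suppose that $\tilde\theta<\theta<\theta'<\theta_\gamma$. By (a) and Fatou's lemma, $EH_r\ge(2/\theta)\log r$ for all large $r$. Also $g(2r)\le(\log r)/\theta'$ for infinitely many $r$. Joining the best local alignments of $j$ consecutive $r\times r$ diagonal blocks gives
$$EG_{jr,jr}\ge jEH_r-2(j+1)g(2r).$$
This is positive for suitable $r$ and large $j$. □

PROOF OF THEOREM 1. The first assertion is Theorem 1(a) of [7], and it also follows from Theorem 2 below.

Let $\theta_\gamma\ge\theta_*$. Then $g(k)=o(k)$ by concavity. We always have $G_{n,n}\ge\sum_{i\le n}K(x_i,y_i)$. If $K(a,b)<0$ and $n$ is large, the inequality is strict for the words $a^n,b^n$, because the empty alignment scores $-2g(n)$. Hence $Ee^{\theta_*G_{n,n}}>1$, and $\tilde\theta<\theta_*\le\theta_\gamma$. Lemma 1(b) gives $\beta>0$. □

## 3. The strong law above the critical initialization penalty

A *column* is a matched pair of letters $(a,b)$ followed by two words of unmatched letters, one in each sequence. If these words have lengths $k,l\ge0$, its score is $K(a,b)-g(k)-g(l)$. The column is *gapless* if $k=l=0$.

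A *string* $\zeta$ is a finite sequence of columns. We write $|\zeta|$ for their number and $S(\zeta)$ for their total score. A string spells a pair of words, and this defines $\|\zeta\|$ and $\mu(\zeta)$.

Let $G^{(\kappa)}(\omega)$ be the best score of a string of $\kappa$ columns that spells $\omega$. Set
$$h_\kappa(\theta)=\sum_{m,n\ge\kappa}Ee^{\theta G^{(\kappa)}_{m,n}},\qquad\ell_\kappa(\theta)=\sup_{m,n\ge\kappa}Ee^{\theta G^{(\kappa)}_{m,n}}.$$
Summing over all strings gives $h_\kappa\le h_1^\kappa$, where $h_1(\theta)=A(\theta)^2Ee^{\theta K}$. The sequence $\ell_\kappa$ is supermultiplicative and lies between $(Ee^{\theta K})^\kappa$ and $e^{\theta\kappa K_{\max}}$. Therefore
$$\psi(\theta):=\lim_\kappa\kappa^{-1}\log\ell_\kappa(\theta)=\sup_\kappa\kappa^{-1}\log\ell_\kappa(\theta)$$
is finite, convex and continuous on $[0,\infty)$. Moreover $\psi(0)=0$, $\psi(\theta)\to\infty$ as $\theta\to\infty$, and $\psi\le\log h_1$. By (2.1), $\psi\le0$ on $[0,\tilde\theta]$.

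The next lemma, proved in Section A.1, shows that $\psi$ is the function defined in [7]. The corresponding step there is the one that requires $\gamma(k)/\log k\to\infty$.

**LEMMA 2.** *If $\theta>\theta_\gamma$, then $\kappa^{-1}\log h_\kappa(\theta)\to\psi(\theta)$.*

**THEOREM 2.** *Let $\theta_\gamma<\theta_*$. There is $\Delta_c\in[\gamma(2),\infty)$ such that $g$ is in the linear domain exactly when $\Delta<\Delta_c$. For every $\Delta>\Delta_c$,*
$$\psi(\theta)<0\quad\text{for some }\theta>\theta_\gamma.\tag{3.1}$$
*Under (3.1), $\tilde\theta$ is the unique positive root of $\psi$, and the following hold.*

(a) *If $c\to\infty$, $\min\{m,n\}/c\to\infty$ and $\log(mn)=o(c)$, then $-c^{-1}\log P\{H_{m,n}\ge c\}\to\tilde\theta$.*

(b) *$H_n/\log n\to2/\tilde\theta$ a.s.*

*Finally, if $\theta_\gamma>0$, as for logarithmic penalties, then $\Delta=\Delta_c$ is in the logarithmic domain.*

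PROOF. Assume (3.1), and let $\theta_0$ be the positive root of $\psi$, which is unique by convexity. Then $\tilde\theta\le\theta_0$. A global alignment consists of two leading words of unmatched letters followed by a string. By Lemma 2, for $\theta_\gamma<\theta<\theta_0$,
$$Z(\theta):=\sum_\omega\mu(\omega)e^{\theta G(\omega)}\le A(\theta)^2\Big[1+\sum_{\kappa\ge1}h_\kappa(\theta)\Big]<\infty.$$
Since $Ee^{\theta G_{jn,jn}}\ge(Ee^{\theta G_{n,n}})^j$,
$$Z(\theta)<\infty\quad\text{implies}\quad\theta\le\tilde\theta.\tag{3.2}$$
Thus $\theta_0=\tilde\theta$.

The bound $P\{H_{m,n}\ge c\}\le mnZ(\theta)e^{-\theta c}$ gives one half of (a). With the Borel–Cantelli lemma along $n=2^j$ and Lemma 1(a), it also gives (b). For the other half of (a), take $\theta>\tilde\theta$ and sum the scores (2.3) along the diagonal. After exponential tilting by $\theta$, this walk has bounded steps and positive drift. It reaches $c$ within $\min\{m,n\}/r$ steps with probability tending to one. Undoing the tilt gives $P\{H_{m,n}\ge c\}\ge e^{-\theta c-O(1)}$.

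Now fix $\hat\theta\in(\theta_\gamma,\theta_*)$. For large $\Delta$ we have $h_1(\hat\theta)<1$. Then (3.1) holds, so $\tilde\theta>0$, and $\beta\le0$ by Jensen's inequality. Each $EG_{n,n}$ is continuous and nonincreasing in $\Delta$, so $\{\Delta:\beta\le0\}$ is an interval $[\Delta_c,\infty)$. The last assertion of the theorem follows from Lemma 1.

It remains to prove (3.1) for $\Delta>\Delta_c$. Indicating $\Delta$ by a subscript, we claim that
$$\limsup_{\theta\downarrow\theta_\gamma}\psi_{\Delta_c}(\theta)/\theta\le0.\tag{3.3}$$
For $\theta_\gamma>0$ this follows from Lemma 1(b) and continuity.

For $\theta_\gamma=0$ we use Theorem 6.7 of [5]. Let $Y$ be a function of independent variables, and let $Y_i$ be its infimum over the $i$th variable. If $\sum_i(Y-Y_i)^2\le v$, then $P\{Y>EY+t\}\le e^{-t^2/(2v)}$. A best string for $Y=G^{(\kappa)}_{m,n}$ matches only $2\kappa$ letters, so we may take $v=8K_0^2\kappa$. At $\Delta_c$ we have $EY\le EG_{m,n}\le0$. Hence $\psi_{\Delta_c}(\theta)\le4K_0^2\theta^2$, which proves (3.3).

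Write $\Delta=(1-s)\Delta_c+s\Delta'$ with $0<s<1$ and $\psi_{\Delta'}(\hat\theta)<0$. Since $G^{(\kappa)}$ is convex in $\Delta$, Hölder's inequality gives, for $\theta\le\hat\theta$,
$$\psi_\Delta(\theta)\le(1-s)\psi_{\Delta_c}(\theta)+s\psi_{\Delta'}(\theta)\le(1-s)\psi_{\Delta_c}(\theta)+s\theta\,\psi_{\Delta'}(\hat\theta)/\hat\theta.$$
By (3.3), this is negative for $\theta$ slightly above $\theta_\gamma$. □

## 4. The Gumbel law

Let $\Gamma$ be the closed subgroup of $\mathbf R$ generated by the values of $K$ and $g$. It is either $\mathbf R$ or a lattice. Call $K$ *additive* if $K(a,b)=K_1(a)+K_1(b)$ for some function $K_1$. Such matrices are excluded in the gapless theorem of [9] as well. We consider two alternative conditions.

**(I)** $K$ is not additive, $\theta_\gamma<\theta_*$, and $\Delta\ge\Delta_0$. The finite constant $\Delta_0$ is chosen in the proof and depends only on $K$, $\mu$ and $\gamma$.

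**(II)** $K_{\max}$ and the values of $g$ generate $\Gamma$ as a closed group, and for some $t>0$,
$$A(t)^2\max_aEe^{tK(a,y_1)}<1<e^{2tK_{\max}}P\{K(x_1,y_1)=K_{\max}\}.\tag{4.1}$$

**THEOREM 3.** *Assume* (I) *or* (II). *There is $C_*\in(0,\infty)$ such that, as $m,n\to\infty$ with $\log m/\log n\to1$,*
$$\sup_{c\in\Gamma}\Big|P\{H_{m,n}<c\}-\exp\big(-C_*mne^{-\tilde\theta c}\big)\Big|\to0.\tag{4.2}$$

By Theorem 1, condition (I) covers every $\gamma$ for which logarithmic growth is possible. For logarithmic and power law penalties, the increments of $g$ are positive and tend to zero, so $\Gamma=\mathbf R$. In that case $\tilde\theta H_{m,n}-\log(C_*mn)$ converges to the standard Gumbel law.

Condition (II) holds for four equally likely letters with the standard BLASTN scores: $2$ for equal letters, $-3$ for unequal letters, and $g(k)=5+2k$. Here $\Gamma=\mathbf Z$, and at $t=0.4$ the outer members of (4.1) are $0.964\ldots$ and $1.238\ldots$.

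Section A.4 gives a nonadditive scoring system in the logarithmic domain for which (4.2) is false.

Through Section A.3 we assume (I) or (II), except in Section A.1. In both cases $h_1(\theta)<1$ for some $\theta>\theta_\gamma$, so (3.1) holds. Constants $C$ may change from line to line.

Under (I), let $\pi(a,b)=\mu(a)\mu(b)e^{\theta_*K(a,b)}$. Under (II), let $\pi$ be $\mu\times\mu$ conditioned on $K=K_{\max}$. The following lemma is proved in Section A.2.

**LEMMA 3.** *There are $\bar\theta>\theta_*$ and $C$ with the following properties, for all $N\ge1$ and $c>0$.*

(a) *The probability that $[1,N]^2$ contains two disjoint alignments with scores at least $c$ is at most $CN^4e^{-\bar\theta c}$.*

(b) *There is an event $F\subset\{H_N\ge c\}$, determined by the first $N$ letters of the two sequences, such that*
$$P(\{H_N\ge c\}\setminus F)\le CN^2e^{-\bar\theta c},\qquad\max\{P(F\mid x),P(F\mid y)\}\le CN^2e^{-\bar\theta c/2}.$$

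(c) *The relative entropy of $\pi$ with respect to $\mu\times\mu$ is less than $\bar\theta E_\pi K$.*

Disjoint alignments have no match in common, but they may use the same letters. Part (a) plays the role of the mass gap in Ornstein–Zernike theory (cf. [6]).

## 5. A renewal theorem for optimal alignments

One alignment *beats* another if it has the larger score, or if the scores agree and it contains the lexicographically first element of the symmetric difference. Strings that spell the same pair of words are ordered in the same way. Let $\zeta^*$ be the best string that spells the same pair as $\zeta$, and put $S^*(\zeta)=S(\zeta^*)$. Let $\mathcal L$ be the set of *optimal* strings, those with $\zeta=\zeta^*$. It includes the empty string.

Substrings of optimal strings are optimal. By subadditivity of $g$, an optimal string also stays optimal when the unmatched letters of its last column are removed.

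A *rival* of $\zeta$ is another string that spells the same pair, shares only its first match with $\zeta$, and has score at least $S(\zeta)$. A string with a rival is *contested*. Cut $\zeta$ and $\zeta^*$ just before each common match. Then
$$\text{each piece of }\zeta\text{ equals that of }\zeta^*\text{, or is contested and not optimal.}\tag{5.1}$$
In particular, for $\xi,\eta\in\mathcal L$ we can write
$$\xi=\xi_0\xi_1,\qquad\eta=\eta_1\eta_0,\qquad(\xi\eta)^*=\xi_0(\xi_1\eta_1)^*\eta_0,\tag{5.2}$$
where $\xi_1\eta_1$ is either empty, or contested and not optimal.

Give a string the weight $w(\zeta)=\mu(\zeta)e^{\tilde\theta S(\zeta)}$. Let $W_\kappa$ be the total weight of the optimal strings with $\kappa$ columns. Then
$$1\le W_\kappa\le e^{o(\kappa)}.\tag{5.3}$$
The upper bound follows from Lemma 2. If $W_\kappa<1$, the same would hold with some $\theta>\tilde\theta$ in place of $\tilde\theta$. Submultiplicativity would then give $Z(\theta)<\infty$, contrary to (3.2).

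There is $d\in(0,1]$ such that, for all $\theta<\tilde\theta$ close to $\tilde\theta$,
$$\sum_\omega\mu(\omega)(1+\|\omega\|)^de^{\theta G(\omega)}<\infty.\tag{5.4}$$
Indeed, choose $\theta_1>\theta_\gamma$ and $d$ with $(1+d)\theta_1<\tilde\theta$. By (2.2), $\sum_kk^de^{-\theta g(k)}<\infty$ for $\theta\ge(1+d)\theta_1$. Split a best global alignment into its leading words and the columns of an optimal string. Then $\|\omega\|^d$ is at most the sum of the $d$th powers of the sizes of these parts. The strings on either side of a marked column are optimal, so each contributes a factor of at most $Z(\theta)$. This proves (5.4). Consequently, for all real $c$ and all $L\ge0$,
$$\sum_{\omega:\,G(\omega)\ge c,\ \|\omega\|\ge L}\mu(\omega)\le C_\theta(1+L)^{-d}e^{-\theta c}.\tag{5.5}$$

A string *occurs* if it spells initial segments of $x_1x_2\cdots$ and $y_1y_2\cdots$. Let $r(\xi)$ be the conditional probability, given that $\xi$ occurs, that some alignment $\mathbf z'\subset\mathbf Z^2$ with $S_{\mathbf z'}\ge S(\xi)$ shares exactly one match with $\xi$, this being the first or last match of $\mathbf z'$.

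**LEMMA 4.** *In the following sums, $\xi$ and $\eta$ range over $\mathcal L$, and $\sigma$ is any fixed string.*

(a) *For each $\varepsilon>0$, the sum of $w(\xi)w(\eta)$ over $1+\|\xi\eta\|>e^{\varepsilon S(\xi\eta)}$ is finite. In particular, $w\{\xi\in\mathcal L:S(\xi)\le B\}<\infty$ for every $B$.*

(b) *Let $0<12\varepsilon<\bar\theta-\theta$ and $B<\infty$. Consider the quadruples $(\xi,\alpha,\alpha',\eta)$, with $\alpha,\alpha'$ gapless, for which $\zeta=\xi\alpha\sigma\alpha'\eta$ is contested and $\|\zeta\|\le Be^{\varepsilon S(\zeta)}$. The sum of $\mu(\zeta)e^{\theta S(\zeta)}$ over them is finite.*

(c) *The sum of $w(\xi)w(\eta)$ over contested $\xi\sigma\eta$ is finite.*

(d) *$\sum_\xi w(\xi)r(\xi)<\infty$.*

PROOF. (a) Take $0<\tilde\theta-\theta\le d\varepsilon$. On the range of summation, $e^{(\tilde\theta-\theta)S(\xi\eta)}\le(1+\|\xi\|)^d(1+\|\eta\|)^d$. Now apply (5.4).

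(b) Only finitely many terms have $S(\zeta)$ below a given bound. Consider those with $S(\zeta)\in[j,j+1)$ for a large $j$, and put $N=Be^{\varepsilon(j+1)}$. Given the sequences, a quadruple for which $\zeta$ occurs is determined by eight word lengths. So at most $CN^8$ of them occur together. If one occurs, removing the first match of its rival leaves two disjoint alignments with scores at least $j-K_{\max}$. By Lemma 3(a), these terms sum to at most $CN^{12}e^{(\theta-\bar\theta)j}$, which is summable in $j$.

(c) Combine (a) and (b), with $\theta=\tilde\theta$ and $\alpha,\alpha'$ empty.

(d) By (a), it suffices to consider $S(\xi)\in[j,j+1)$ and $\|\xi\|\le N=e^{\varepsilon(j+1)}$, with $j$ large. At most $N^2$ such strings occur together. Let $\varepsilon'>\varepsilon$. If $\mathbf z'$ spans at least $e^{\varepsilon'j}$ letters, apply (5.5) at each possible common match. Otherwise remove that match from $\mathbf z'$ and apply Lemma 3(a). These terms sum to at most
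$$CN^2e^{\tilde\theta j}\big[N^2e^{-(\theta+d\varepsilon')j}+e^{(4\varepsilon'-\bar\theta)j}\big].$$
This is summable if we choose first $4\varepsilon'<\bar\theta-\tilde\theta$, then $\theta$ close to $\tilde\theta$, and then $\varepsilon$ small. □

**LEMMA 5.** *$\sup_cw\{\xi\in\mathcal L:S(\xi)\in[c,c+1]\}<\infty$.*

PROOF. For $0<s<1$, put $w_s(\xi)=s^{\|\xi\|}w(\xi)$. By (2.1), $Z_s:=w_s(\mathcal L)$ is finite. Let $v_s(c)=w_s\{\xi\in\mathcal L:S(\xi)\in[c,c+1]\}$ and $v_s=\sup_cv_s(c)$.

By Lemma 4(c), there is a finite set $\mathcal F$ of pairs $(\xi_1,\eta_1)$, containing the empty pair, outside which the contested pairs have total weight at most $1/4$. Put $B=\max_{\mathcal F}|S(\xi_1)|$. By Lemma 4(a), there is $R$ such that the optimal strings with more than $R$ columns and score at most $B+1$ have total weight at most $1/4$.

The pairs $(\xi,\eta)\in\mathcal L^2$ with $S(\xi)\in[c,c+1]$ have $w_s$-weight $v_s(c)Z_s$. Discard a pair if $(\xi_1,\eta_1)\notin\mathcal F$ in (5.2), or if $\xi$ has a suffix with more than $R$ columns and score at most $B+1$. The discarded weight is at most $v_sZ_s/2$.

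Map each remaining pair to $(\xi\eta)^*$. This does not decrease the weight. The pair is determined by its image, an element of $\mathcal F$, and $|\xi_0|$. Suppose that $(\xi,\eta)$ and $(\xi',\eta')$ have the same image, with $|\xi_0'|\le|\xi_0|$. Then $\xi_0'$ is a prefix of $\xi$, and the rest of $\xi$ has score at most $B+1$. Hence $|\xi_0|-|\xi_0'|\le R$. It follows that
$$v_s(c)Z_s\le v_sZ_s/2+(R+1)|\mathcal F|Z_s.$$
Thus $v_s\le2(R+1)|\mathcal F|$. Let $s\uparrow1$. □

We must also exclude the possibility that the scores of optimal strings concentrate on a lattice coarser than $\Gamma$. Let $\alpha_-$ and $\alpha_+$ be a left-infinite and a right-infinite sequence of independent gapless columns with law $\pi$. Call a string $\tau$ *detachable* if the following event has positive probability: in neither $\alpha_-\tau\alpha_+$ nor $\alpha_-\alpha_+$ does a substring that runs across a junction of the displayed factors have a rival with strictly larger score. Section A.3 proves the next lemma.

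**LEMMA 6.** *The numbers $S^*(\tau)$, with $\tau$ detachable, generate a dense subgroup of $\Gamma$.*

**PROPOSITION 1.** *Fix a string $\upsilon$ and a continuous function $f\ge0$ with compact support. For a string $\sigma$, let*
$$U_\sigma(c)=\sum w(\zeta)f(S(\zeta)-c),$$
*the sum being over the $\zeta\in\mathcal L$ that begin with $\sigma$ and end with $\upsilon$. Then $U_\sigma(c)$ converges as $c\to\infty$ in $\Gamma$.*

This is an analogue of Lalley's renewal theorem for subshifts of finite type [14]. Optimality is not a constraint of finite range, so we argue directly. We use conformal measures and Abel averages in the manner of Patterson [16].

PROOF. *Step 1: almost periodicity.* By Lemma 5, each $U_\rho$ is uniformly continuous and $U_\rho\le Cw(\rho)$. Let $e_R$ be the sum of $w(\xi_1)w(\eta_1)$ over $\xi_1,\eta_1\in\mathcal L$ with $\xi_1\eta_1$ contested and $|\eta_1|>R$. Lemma 4(c) gives $e_R\to0$.

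Let $\mathcal P\subset\mathcal L$ consist of strings with scores in $[u,u+K_{\max}]$. For $c\ge c_0(R)$, uniformly in $u$ and $\mathcal P$,
$$\sum_{\xi\in\mathcal P}\sum_{|\rho|=R}\Big|U_{\xi\rho}(c+u)-w(\xi)\mathbf 1_{\{\xi\rho\in\mathcal L\}}U_\rho(c+u-S(\xi))\Big|\le Ce_R.\tag{5.6}$$
To see this, choose $c_0(R)$ so that every continuation $\eta$ of $\xi$ that contributes has at least $R+|\upsilon|$ columns. The difference then counts the pairs $(\xi,\eta)$ for which $\eta$ begins with $\rho$, both $\xi\rho$ and $\eta$ are optimal, and $\xi\eta$ is not. For these pairs, $|\eta_1|>R$ in (5.2). Summing over $\xi_0$ and $\eta_0$ by Lemma 5 gives (5.6).

For $u>K_{\max}|\sigma|$, take $\mathcal P$ to be the optimal strings that begin with $\sigma$ and whose running score first reaches $u$ at their last column. Then $U_\sigma(c+u)=\sum_{\xi,\rho}U_{\xi\rho}(c+u)$ and $w(\mathcal P)\le C$. So, for $c,c'\ge c_0(R)$,
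$$|U_\sigma(c+u)-U_\sigma(c'+u)|\le Ce_R+C\sum_{|\rho|=R}\ \sup_{0\le t\le K_{\max}}|U_\rho(c-t)-U_\rho(c'-t)|.$$

Any sequence $c_k\to\infty$ has a subsequence along which every $U_\rho(c_k+\cdot)$ converges locally uniformly. By the last display and dominated convergence, the convergence is uniform on $[0,\infty)$. Fréchet's theorem ([10], Chapter 9) says that a continuous function with this property is the sum of an almost periodic function and a function vanishing at $+\infty$. In particular, the limits
$$\nu_\lambda[\sigma]=\lim_{T\to\infty}T^{-1}\int_0^Te^{i\lambda c}U_\sigma(c)\,dc$$
exist. An almost periodic function is determined by these coefficients. It therefore suffices to show that $\nu_\lambda\not\equiv0$ implies $\lambda\Gamma\subset2\pi\mathbf Z$, for then the almost periodic part is invariant under $\Gamma$.

*Step 2: a conformal measure.* The numbers $\nu_\lambda[\sigma]$ are additive over the extensions of $\sigma$ by one column, and $|\nu_\lambda[\sigma]|\le\nu_0[\sigma]$. They define a complex measure on the set $\Omega$ of infinite column sequences all of whose prefixes are optimal. Average (5.6) for a single $\xi$ and let $R\to\infty$. This gives
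$$\nu_\lambda(\xi D)=w(\xi)e^{i\lambda S(\xi)}\nu_\lambda\{\eta\in D:\xi\eta\in\Omega\}$$
for cylinders $D$, and hence for all Borel sets $D$.

Suppose that $\nu_\lambda\ne0$. Let $Q$ be $|\nu_\lambda|$ normalized to a probability, and let $\chi=d\nu_\lambda/d|\nu_\lambda|$. Then $|\chi|=1$, and
$$Q(\xi D)=w(\xi)Q\{\eta\in D:\xi\eta\in\Omega\},\qquad\chi(\xi\eta)=e^{i\lambda S(\xi)}\chi(\eta).\tag{5.7}$$
The second identity holds for $Q$-almost every $\eta$ with $\xi\eta\in\Omega$. Fix a detachable $\tau$. By Lemma 6, it is enough to prove that $e^{i\lambda S^*(\tau)}=1$.

*Step 3: inserting $\tau$.* For $0<s<1$, draw $\xi\in\mathcal L$ with probability proportional to $s^{|\xi|}w(\xi)$. By (5.3), the normalizing constant is finite and at least $(1-s)^{-1}$. Independently draw $\eta$ from $Q$, and two flanks $\alpha_\pm$, each consisting of $N$ independent gapless columns with law $\pi$. A given string $\rho$ is a suffix of $\xi$ with probability at most $w(\rho)$, and the same bound holds for prefixes of $\eta$. We compare
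$$\xi\alpha_-\tau\alpha_+\eta\quad\text{and}\quad\xi\alpha_-\alpha_+\eta.\tag{5.8}$$

We claim that, with probability tending to one as $N\to\infty$, uniformly in $s$, no contested substring of (5.8) contains a whole flank. Such a substring has the form $\zeta=\xi_1\alpha\sigma'\alpha'\eta_1$. Here $\xi_1,\alpha$ are suffixes of $\xi,\alpha_-$, the string $\sigma'$ is a substring of $\tau$, and $\alpha',\eta_1$ are prefixes of $\alpha_+,\eta$. Also $|\alpha\alpha'|\ge N$.

Choose $\theta\in(\tilde\theta,\bar\theta)$ so that Lemma 3(c) still holds with $\theta$, and choose $\varepsilon$ as in Lemma 4(b). By Lemma 4(a), if $B$ is large, then with probability close to one every suffix $\rho$ of $\xi$ and every prefix $\rho$ of $\eta$ satisfies $1+\|\rho\|\le Be^{\varepsilon S(\rho)}$. This also bounds $S(\rho)$ from below. By the law of large numbers, with probability tending to one, all $\alpha,\alpha'$ as above satisfy
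$$\pi(\alpha\alpha')\le\mu(\alpha\alpha')e^{\theta S(\alpha\alpha')},\qquad S(\alpha\alpha')\ge NE_\pi K/2.$$
A quadruple with these properties has $\|\zeta\|\le Ce^{\varepsilon S(\zeta)}$ and $S(\zeta)\ge NE_\pi K/2-C$. It appears with probability at most
$$w(\xi_1)\pi(\alpha\alpha')w(\eta_1)\le C\mu(\zeta)e^{\theta S(\zeta)}.$$
The constants do not depend on $N$ or $s$. The union bound is therefore a tail of the series in Lemma 4(b), and the claim follows.

Fix a large $N$. By Lemma 4(c), if $R$ is large, then with probability close to one no contested substring that meets the inserted part reaches more than $R$ columns into $\xi$ or $\eta$. Also $P\{|\xi|\ge R\}\to1$ as $s\uparrow1$. All these events, together with the event in the definition of detachability, thus have joint probability bounded away from zero as $s\uparrow1$.

On their intersection, write $\xi=\xi_0\xi_1$ and $\eta=\eta_1\eta_0$ with $|\xi_1|=|\eta_1|=R$. Put
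$$\zeta_1=(\xi_1\alpha_-\tau\alpha_+\eta_1)^*,\qquad\zeta_2=(\xi_1\alpha_-\alpha_+\eta_1)^*.$$
Applying (5.1) to the prefixes of (5.8) shows that $\xi_0\zeta_1\eta_0$ and $\xi_0\zeta_2\eta_0$ belong to $\Omega$.

A piece in (5.1) that crosses a junction of $\alpha_-\tau\alpha_+$ contains no whole flank, so it lies within $\alpha_-\tau\alpha_+$. By detachability, it has the same score as the corresponding piece of $\zeta_1$. Putting such pieces back gives a string of score $S(\zeta_1)$ that splits at both junctions. Hence
$$S(\zeta_1)=S^*(\xi_1\alpha_-)+S^*(\tau)+S^*(\alpha_+\eta_1).$$
The same argument applies to $\zeta_2$, so $S(\zeta_1)-S(\zeta_2)=S^*(\tau)$.

Since $W_R<\infty$, finitely many values of $(\xi_1,\alpha_-,\alpha_+,\eta_1)$ carry almost all the probability, uniformly in $s$. We can therefore fix $\zeta_1,\zeta_2$ with this score difference such that, by (5.7),
$$\limsup_{s\uparrow1}(1-s)\sum_\kappa s^\kappa a_\kappa>0,\qquad a_\kappa:=\sum_{|\xi_0|=\kappa}w(\xi_0)\,Q\{\eta_0:\xi_0\zeta_1\eta_0,\ \xi_0\zeta_2\eta_0\in\Omega\}.$$

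Let $\chi_\kappa$ be the conditional expectation of $\chi$ under $Q$ given the first $\kappa$ columns. On the sets in the definition of $a_\kappa$, the values $\chi(\xi_0\zeta_1\eta_0)$ and $\chi(\xi_0\zeta_2\eta_0)$ are at distance $|e^{i\lambda S^*(\tau)}-1|$. Compare both with $\chi_\kappa(\xi_0)$ and use (5.7) to get
$$|e^{i\lambda S^*(\tau)}-1|\,a_\kappa\le\big[w(\zeta_1)^{-1}+w(\zeta_2)^{-1}\big]E_Q|\chi-\chi_\kappa|.$$
The right side tends to zero by martingale convergence, while $a_\kappa$ does not. So $e^{i\lambda S^*(\tau)}=1$. □

## 6. Proof of the Gumbel law

*Step 1: the intensity of peaks.* An alignment, together with the letters it spans, is a string whose last column is gapless. Call the alignment optimal if this string is optimal.

A right *improvement* of $\mathbf z$ is an alignment that begins at a match of $\mathbf z$, has no other match in common with $\mathbf z$, and beats the part of $\mathbf z$ from that match on. Its *size* is the number of letters spanned by its union with that part. Left improvements are defined symmetrically. A *peak* is an optimal alignment with no improvement. Cutting at the first and last common matches shows that a peak beats every other alignment that it meets. Distinct peaks are therefore disjoint.

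Consider the optimal alignments with first match $(1,1)$ and score at least $c$. Let $p_D(c)$ be the expected number of them with no improvement of size at most $D$. Let $p'_D(c)$ be the expected number with some improvement of size greater than $D$. Thus $p_0$ counts all of them, $p_\infty$ counts peaks, and $0\le p_D-p_\infty\le p'_D$.

An improvement of an end part $\xi$ does not depend on the letters in the rest of the alignment. By Lemma 5, the sum of $\mu(\zeta)$ over $\zeta\in\mathcal L$ with $S(\zeta)\ge u$ is at most $Ce^{-\tilde\theta u}$, for every real $u$. Summing over the rest of the alignment gives
$$e^{\tilde\theta c}p'_D(c)\le C\sum_{\xi\in\mathcal L}w(\xi)r_D(\xi).\tag{6.1}$$
Here $r_D\le r$ is defined like $r$, with the extra requirement that $\xi$ and $\mathbf z'$ together span more than $D$ letters. At the left end, the unmatched words that follow $\xi$ contribute a factor $A(\tilde\theta)^2$, which is included in $C$. By (5.5), $r_D(\xi)\to0$ for each $\xi$. By Lemma 4(d), the right side of (6.1) tends to zero as $D\to\infty$.

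Fix $D<\infty$. Given that a long string $\zeta$ occurs, the probability $b_D(\zeta)$ of no improvement of size at most $D$ depends only on its first and last $D+1$ columns. We have
$$e^{\tilde\theta c}p_D(c)=\sum w(\zeta)b_D(\zeta)e^{-\tilde\theta(S(\zeta)-c)}\mathbf 1_{\{S(\zeta)\ge c\}},$$
summed over $\zeta\in\mathcal L$ with gapless last column.

For fixed end strings $\sigma,\upsilon$, Proposition 1 shows that the measures $\sum w(\zeta)\delta_{S(\zeta)-c}$ converge vaguely as $c\to\infty$ in $\Gamma$. The limit is translation invariant, so it is a multiple of Haar measure on $\Gamma$. For large $c$, these measures give mass at most $Cw(\sigma)w(\upsilon)$ to each unit interval in $[0,\infty)$. By dominated convergence, $e^{\tilde\theta c}p_D(c)$ converges. With (6.1), this yields
$$e^{\tilde\theta c}p_\infty(c)\to C_*\in[0,\infty)\qquad(c\to\infty,\ c\in\Gamma).\tag{6.2}$$

*Step 2: one block.* Let $N=\lceil e^{\varepsilon c}\rceil$, where $0<6\varepsilon<\min\{\bar\theta-\tilde\theta,\tilde\theta\}$, and let $q=P\{H_N\ge c\}$. Say that a pair of segments *escapes* from $[1,N]^2$ if it has $G\ge c$, has its first or last corner in the square, and is not contained in the square. Either it has at least $\sqrt N$ letters, or that corner is within $\sqrt N$ of the boundary. By (5.5), with $\theta$ close to $\tilde\theta$, the expected number of escapes is at most
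$$C_\theta(N^{2-d/2}+N^{3/2})e^{-\theta c}=o(N^2e^{-\tilde\theta c}).\tag{6.3}$$

The best alignment $\mathbf z^*$ in the square is optimal. If its score is at least $c$ and it is not a peak, then substituting an improvement produces an escape. Conversely, the square contains at most $N^2$ peaks, and outside the event of Lemma 3(a) at most one of them has score at least $c$. So (6.2) and (6.3) give
$$q=(C_*+o(1))N^2e^{-\tilde\theta c}.\tag{6.4}$$

*Step 3: $C_*>0$.* By (5.3), the optimal strings with $\kappa$ columns and gapless last column have weight at least $A(\tilde\theta)^{-2}$. Their scores are at most $\kappa K_{\max}$, and the optimal strings with negative score have finite total weight. Hence the weight of such strings with score in $[0,T]$ grows at least linearly in $T$. It follows that $\lim e^{\tilde\theta c}p_0(c)>0$. By (6.1), we can fix $D$ with $\liminf e^{\tilde\theta c}(p_0-p'_D)>0$.

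Let $\mathbf z$ be an optimal alignment in the square with score at least $c$ and no improvement of size greater than $D$. Outside the event of Lemma 3(a), it meets $\mathbf z^*$. Each end part of $\mathbf z^*$ then either agrees with that of $\mathbf z$ or is an improvement of it. So the ends of $\mathbf z$ are within distance $D$ of those of $\mathbf z^*$. An optimal alignment is determined by its ends, and therefore
$$N^2(p_0-p'_D)\le(2D+1)^4q+CN^8e^{-\bar\theta c}+o(N^2e^{-\tilde\theta c}).$$
With (6.4), this shows that $C_*>0$.

*Step 4: Poisson approximation.* Suppose that $c\in\Gamma$ and $C_*mne^{-\tilde\theta c}\to\Lambda\in(0,\infty)$. Then $m,n=e^{(\tilde\theta/2+o(1))c}$. Tile the plane by $N\times N$ blocks, and put $M=\lfloor m/N\rfloor$ and $M'=\lfloor n/N\rfloor$. Let $W$ count those of the $MM'$ blocks inside $[1,m]\times[1,n]$ in which the event $F$ of Lemma 3(b) occurs. By (6.3), (6.4) and Lemma 3(b), $EW\to\Lambda$ and
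$$P\{H_{m,n}<c\}-P\{W=0\}\to0.$$

The event in a block is independent of the family of events in blocks that share neither its row nor its column. Theorem 1 of [2] bounds $|P\{W=0\}-e^{-EW}|$ by the sum of $P(F_i)P(F_j)+P(F_i\cap F_j)\mathbf 1_{\{i\ne j\}}$ over pairs of blocks $i,j$ in a common row or column. By Lemma 3(b), this sum is at most
$$C\,EW\,(M+M')N^2e^{-\bar\theta c/2}\to0.$$
Thus $P\{H_{m,n}<c\}\to e^{-\Lambda}$. The cases $\Lambda=0$ and $\Lambda=\infty$ follow by monotonicity in $c$. Passing to subsequences gives the uniformity in (4.2). □

## APPENDIX

**A.1. Proof of Lemma 2.** Since $h_\kappa\ge\ell_\kappa$, only an upper bound is needed. Choose a best string of $\kappa$ columns for each pair of words, and fix $\theta'\in(\theta_\gamma,\theta)$. The strings with total penalty above $B\kappa$ contribute at most
$$\big[e^{\theta K_{\max}-(\theta-\theta')B}A(\theta')^2\big]^\kappa$$
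to $h_\kappa(\theta)$. Fix $B$ so that this is at most $e^{\kappa\psi(\theta)}$.

By (2.2), $(R+1)\sum_{k>R}e^{-2\theta g(k)}\to0$ as $R\to\infty$. Given $J$, we can therefore choose $R_1<\cdots<R_{J+1}$ such that, for $j\le J$,
$$\varepsilon_j:=\sum_{k>R_j}e^{-2\theta g(k)}+\sum_{k>R_{j+1}}e^{-\theta g(k)}\le\frac1{J(R_j+1)}.$$

For each remaining string there is $j\le J$ such that the gaps with lengths in $(R_j,R_{j+1}]$ have total penalty at most $B\kappa/J$. Delete the letters in all gaps longer than $R_j$. This turns $\omega$ into a pair $\omega'$ of words of length at most $\kappa(R_j+1)$, and
$$e^{\theta G^{(\kappa)}(\omega)}\le e^{\theta G^{(\kappa)}(\omega')}e^{\theta B\kappa/J}\prod_{R_j<k\le R_{j+1}}e^{-2\theta g(k)}\prod_{k>R_{j+1}}e^{-\theta g(k)},$$
where the products run over the lengths of the deleted gaps.

We recover $\omega$ by inserting at most one word after each letter of $\omega'$. Summing over the insertions, weighted by $\mu$, gives a factor of at most $(1+\varepsilon_j)^{2\kappa(R_j+1)}\le e^{2\kappa/J}$. Hence
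$$h_\kappa(\theta)\le e^{\kappa\psi(\theta)}\big[1+J\kappa^2(R_J+1)^2e^{(\theta B+2)\kappa/J}\big].$$
Let $\kappa\to\infty$ and then $J\to\infty$. □

**A.2. Proof of Lemma 3.** Summing over the alignments with a given first match, we have
$$\sum_{\mathbf z}r^{|\mathbf z|}e^{-\theta\operatorname{pen}(\mathbf z)}\le\sum_{\kappa\ge1}[rA(\theta)^2]^\kappa.\tag{A1}$$
For fixed $r<1$ and $\theta>\theta_\gamma$, this is finite when $\Delta$ is large.

Let $T_s$ be the symmetric operator on $L^2(\mu)$ with kernel $e^{sK(a,b)}$. Regard the matches of two disjoint alignments $\mathbf z,\mathbf z'$ as edges between letters. The resulting graph has degree at most two. It has no cycle, because on a cycle both alignments would restrict to the unique increasing bijection between the same two sets. Its components are thus paths, and a path with $k$ edges contributes $\langle1,T_s^k1\rangle\le\|T_s\|^k$. Consequently,
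$$Ee^{s(S_{\mathbf z}+S_{\mathbf z'})}\le\|T_s\|^{|\mathbf z|+|\mathbf z'|}e^{-s\operatorname{pen}(\mathbf z)-s\operatorname{pen}(\mathbf z')}.\tag{A2}$$

Under (II), take $\bar\theta=2t$. The second inequality in (4.1) gives both $\bar\theta>\theta_*$ and (c). Since $\|T_t\|\le\max_aEe^{tK(a,y_1)}$, part (a) follows from (A1), (A2) and Markov's inequality. Part (b) holds with $F=\{H_N\ge c\}$, by (A1) and the conditional Markov inequality with exponent $t$.

Now assume (I). The relative entropy of $\pi$ is $\theta_*E_\pi K>0$, so (c) holds for every $\bar\theta>\theta_*$.

To prove (a), note that $T_{\theta_*/2}$ has Hilbert–Schmidt norm one. Its rank exceeds one because $K$ is not additive. Hence $\|T_s\|<1$ for some $s>\theta_*/2$. Fix $\theta_1\in(\theta_\gamma,\theta_*)$. Choose $\varepsilon>0$ with $2s-2\theta_1\varepsilon>\theta_*$, and then $t\in(\theta_1,\theta_*)$ with $t+(t-\theta_1)\varepsilon>\theta_*$.

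By (A1) with $r=Ee^{tK}$ and $\theta=\theta_1$, an alignment with score at least $c$ and penalty at least $\varepsilon c$ exists with probability at most $CN^2e^{-tc-(t-\theta_1)\varepsilon c}$. For two disjoint alignments with smaller penalties, multiply (A2) by $e^{\theta_1(2\varepsilon c-\operatorname{pen}(\mathbf z)-\operatorname{pen}(\mathbf z'))}\ge1$. Then (A1) with $r=\|T_s\|$ gives the bound $CN^4e^{-(2s-2\theta_1\varepsilon)c}$. This proves (a).

For (b) we restrict to alignments of typical composition, an idea taken from [9]. Put $f(a)=\log Ee^{\theta_*K(a,y_1)}$, so that both marginals of $\pi$ equal $\pi_1=e^f\mu$. The relative entropy of $\pi$ with respect to $\pi_1\times\pi_1$ is $\theta_*E_\pi K-2E_{\pi_1}f$, and it is positive because $K$ is not additive. So there are $u\in(0,\theta_*/2)$ and $\varepsilon>0$ with $E_{\pi_1}f+\varepsilon<uE_\pi K$.

Let $X_{\mathbf z}=\sum_{(i,j)\in\mathbf z}[f(x_i)+\varepsilon]-uS_{\mathbf z}$, and define $Y_{\mathbf z}$ in the same way with $f(y_j)$. Let $F$ be the event that some $\mathbf z\subset[1,N]^2$ has $S_{\mathbf z}\ge c$, $X_{\mathbf z}\le0$ and $Y_{\mathbf z}\le0$. Since
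$$E\big[e^{(\theta_*-u)S_{\mathbf z}-X_{\mathbf z}}\mid x\big]=e^{-\varepsilon|\mathbf z|-\theta_*\operatorname{pen}(\mathbf z)},$$
(A1) gives $P(F\mid x)\le CN^2e^{-(\theta_*-u)c}$. The same bound holds given $y$.

The function $E\exp\{tK+v(f(x_1)+\varepsilon-uK)\}$ equals one at $(t,v)=(\theta_*,0)$, and its $v$-derivative there is negative. It is therefore less than one at some $t>\theta_*$ and $v>0$ with $t-vu>\theta_\gamma$. Apply Markov's inequality to $e^{tS_{\mathbf z}+vX_{\mathbf z}}$ and $e^{tS_{\mathbf z}+vY_{\mathbf z}}$, and use (A1). This gives $P(\{H_N\ge c\}\setminus F)\le CN^2e^{-tc}$. Any $\bar\theta>\theta_*$ close enough to $\theta_*$ now serves. □

**A.3. Proof of Lemma 6.** Under (II), let $\tau$ be one column with a match of score $K_{\max}$, followed by $k\ge0$ unmatched letters in the first sequence and none in the second. All flank columns score $K_{\max}$. A string spelling words of lengths $j+k$ and $j$ scores at most $jK_{\max}-g(k)$, so no substring can be strictly improved. Thus $\tau$ is detachable and $S^*(\tau)=K_{\max}-g(k)$, which suffices.

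Assume (I). Put $m_1=E_\pi K>0$ and $m_0=E_{\pi_1\times\pi_1}K$. Then
$$\theta_*(m_1-m_0)=\sum(\pi-\pi_1\times\pi_1)\log\frac{\pi}{\pi_1\times\pi_1}>0.$$
Choose a letter $a_0$ with $E_{\pi_1}K(a_0,\cdot)\le m_0$. A *special* column has an arbitrary matched pair, followed by $a_0^k$ ($k\ge0$) in the first sequence and nothing in the second.

Consider a string of $j$ columns, of which at most one is a given special column and the others are independent and gapless with law $\pi$. We claim that
$$P\{\text{the string is contested}\}\le Cr^j,\tag{A3}$$
where $C$ and $r<1$ depend neither on the special column nor on $\Delta$, provided that $\Delta$ is large.

Put $\Delta'=\Delta-\gamma(2)$. Concavity gives $g(k)+g(l)\ge g(k+l)+\Delta'$ for $k,l\ge1$. A rival has some number $n\ge1$ of gaps, and so its penalty is at least $g(k)+(n-1)\Delta'$. It has at most $j$ matches. Hence $n\le1+2jK_0/\Delta'$. Moreover $Y\le0$, where $Y$ is the sum of $K$ over the matches of the string minus the sum over the matches of the rival.

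Record which of the $2j$ matched letters of the string are matched in the rival. This record determines how many letters of $a_0^k$ the rival matches, and so it determines $Y$ as a function of the columns. In each sequence, the omitted letters form at most $n$ intervals. For any $\varepsilon>0$, there are thus at most $C_\varepsilon e^{\varepsilon j}$ possible records when $\Delta$ is large.

Fix a record. With at most three exceptions, each match of the rival joins letters from two different random columns, or joins $a_0$ to a letter of a random column. Hence $EY\ge j(m_1-\max\{m_0,0\})-C$. Changing one column changes $Y$ by at most $6K_0$. The Azuma–Hoeffding inequality makes $P\{Y\le0\}$ exponentially small in $j$, uniformly in the record. Taking $\varepsilon$ small proves (A3).

Choose $J$ with $3C\sum_{j>J}jr^j<1$, and then require $\Delta'>2(2J+1)K_0$. A gapless string with at most $J$ columns now has no rival. There are three junctions in the definition of detachability, and at most $j$ substrings of length $j$ cross each. By (A3), every gapless column is detachable, so all the values $K(a,b)$ occur as $S^*(\tau)$.

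For $k\ge1$, let $\tau$ consist of a special column with $J$ random gapless columns of law $\pi$ on each side. A substring with at most $J$ columns that crosses a junction is gapless. The same union bound shows that some realization of $\tau$ is detachable. By the choice of $\Delta'$, the string $\tau^*$ has exactly one gap, necessarily of length $k$. Thus $S^*(\tau)+g(k)$ is a sum of values of $K$, and $g(k)$ belongs to the generated group. □

**A.4. Failure of the Gumbel law inside the logarithmic domain.** Let $\mu$ be uniform on $\{0,1\}$. Let $K(1,1)=1$, let the other entries be $-2$, and let $g(k)=k$. This matrix is not additive.

Let $X_i$ be $1/2$ minus the number of zeros between the $i$th and $(i+1)$th ones of $x_1x_2\cdots$, and define $Y_j$ from $y$ in the same way. These variables are i.i.d., and $Ee^{\theta X_1}=e^{\theta/2}/(2-e^{-\theta})$. This equals one at $\theta_0=2\log[(1+\sqrt5)/2]$.

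Dropping a match that involves a zero never lowers a positive score. Hence, when $H_n>0$,
$$H_n\le1+\max_\kappa\Big[\max_{i\le n}(X_i+\cdots+X_{i+\kappa-1})+\max_{j\le n}(Y_j+\cdots+Y_{j+\kappa-1})\Big].$$
Put $b_n=\theta_0^{-1}\log n$. By the maximal inequality, all the displayed sums are at most $b_n+B$, except with probability $2e^{-\theta_0B}$. With $c=b_n-2B$ and $V_\kappa=X_1+\cdots+X_\kappa$, we get
$$P\{H_n\ge2b_n-B+1\}\le2e^{-\theta_0B}+e^{4\theta_0B}\sum_\kappa u_\kappa^2,\qquad u_\kappa=e^{\theta_0c}P\{V_\kappa\ge c\}.$$

Under the law tilted by $\theta_0$, the number $u_\kappa$ is the mean of $e^{-\theta_0(V_\kappa-c)}\mathbf 1_{\{V_\kappa\ge c\}}$. The tilted walk is transient, so $\sum_\kappa u_\kappa$ is bounded in $c$. Also $\sup_\kappa u_\kappa\to0$, because $u_\kappa=0$ for $\kappa<2c$ and the largest atom of the tilted law of $V_\kappa$ tends to zero. Letting $n\to\infty$ and then $B\to\infty$ shows that
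$$H_n-2\theta_0^{-1}\log n\to-\infty\quad\text{in probability}.\tag{A4}$$

By Lemma 1(a), $\tilde\theta\ge\theta_0$, and $g$ is in the logarithmic domain. Restricting $h_\kappa$ to words that begin with a one and contain exactly $\kappa$ ones gives $h_\kappa(\theta)\ge(Ee^{\theta X_1})^{2\kappa}$. Lemma 2 and $\psi(\tilde\theta)\le0$ then give $\tilde\theta\le\theta_0$. So $\tilde\theta=\theta_0$, and (A4) rules out (4.2) for every $C_*>0$.
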